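\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\clone}[1]{\langle #1\rangle}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mem}{\textsc{Membership}}
\newcommand{\EnumClo}{\textsc{EnumClosure}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\DelayP}{\mathsf{DelayP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Enumeration of boolean closures without Post's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a fixed finite set of boolean operations. Mary and Strozecki proved
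that membership in the closure by $\cF$ of a given set of vectors is decidable in
polynomial time, and that this closure can be enumerated with polynomial delay.
Their proof runs through Post's classification of the boolean clones and uses the
Baker--Pixley theorem. We give a short self-contained proof which needs neither.
When $\cF$ consists of affine operations, of conjunctions or of disjunctions, the
closure has an explicit description. Up to duality, a single membership test
covers every other $\cF$. To prove the test correct, we take a minimal
counterexample and ask whether it has no zero, one zero, or more.
\end{abstract}

\section{Introduction}

An enumeration algorithm lists the elements of a set, each exactly once. As the
set may be exponentially large, the algorithm is judged by its \emph{delay}, the
longest wait for the next element. A natural source of such sets is saturation:
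start from some boolean vectors and apply fixed operations coordinate by
coordinate until nothing new appears. Carrying out the saturation literally is
slow, and it requires storing everything produced. Mary and
Strozecki~\cite{MS16,MS19} showed that it can always be avoided. For every finite
set $\cF$ of boolean operations, one can decide in polynomial time whether a
vector is generated, and a backtrack search then lists the generated vectors with
polynomial delay.

Their proof starts from Post's description of all boolean clones~\cite{Post}.
Reductions between clones bring the list down to a table of fifteen entries, two
of which are infinite families. These are treated in five groups, one of them by
the Baker--Pixley theorem~\cite{BP}. Post's theorem has been reproved several
times~\cite{Ugolnikov,DZ}, but a shorter proof of it leaves the inspection of the
clones to be done. We are not aware of an earlier proof of the result of Mary and
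Strozecki which is independent of the classification.

In this article we give such a proof. It never determines the clone generated by
$\cF$, and its only outside ingredient is Gaussian elimination. Suppose that a
vector $v$ is not in a closure $R$, and delete coordinates for as long as this
remains true. Then $R$ contains all the neighbours of $v$ in the cube. Assume that
$R$ is closed under $\wedge$. If $v$ has two zeros, it is the meet of two of its
neighbours, which is impossible. If $v$ has no zero, $R$ is the whole cube minus
one point, an obstruction which is easy to test for. If $v$ has exactly one zero,
$R$ contains both constant vectors. We may then substitute constants into the
operations of $\cF$, and this is what makes the differences between clones
disappear: any operation other than a conjunction now yields $\vee$, and $v$ is
the join of two of its neighbours. This argument replaces the separate study of
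the lattices, the boolean algebras, the two infinite hierarchies and their limits.

The membership question is known in universal algebra as the subpower membership
problem~\cite{BMS}. It also asks whether some formula over $\cF$ fits a list of
labelled examples; ten Cate~\cite{tenCate} has recently studied the version where
a formula must be returned, which we do not address.

Several of our ingredients are known. The backtrack search~\cite{RT}, its use for
closures, and the treatment of conjunctions and affine operations are essentially
as in~\cite{MS19}. That paper also makes constants available by projecting, in its
study of the two limit clones. Lemmas~\ref{lem:three} and~\ref{lem:or} are
classical facts. We prove them with the substitutions used for Post's completeness
criterion, and similar statements occur in proofs of Post's and Schaefer's
theorems~\cite{Ugolnikov,Chen}. Recovering a vector from its neighbours is the
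idea behind the Baker--Pixley theorem. A missing vector whose neighbours are all
present is an \emph{essential tuple} in the sense of Zhuk~\cite{Zhuk}, whose work
on such tuples, in particular for relations preserved by a semilattice operation,
is the closest in method to ours. Finally, the shape of our test can be recognized
clone by clone in~\cite{MS19} and in the plain bases of Creignou, Kolaitis and
Zanuttini~\cite{CKZ}. What we add is the uniform statement of the test
(Proposition~\ref{prop:local}) and its direct proof.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the two problems and reduces enumeration to
membership. Section~\ref{sec:boolean} proves the theorem: we treat conjunctions in
Section~\ref{sec:conj}, affine operations in Section~\ref{sec:affine} and all
remaining operations in Section~\ref{sec:local}. Section~\ref{sec:remarks}, on
which the proof does not depend, discusses running times.

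\section{Preliminary}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Vectors of $\{0,1\}^n$ are compared coordinatewise,
and $\zero$ and $\one$ are the two constant vectors. If $I=(i_1,\dots,i_l)$ is a
list of indices, possibly with repetitions, then $v_I=(v_{i_1},\dots,v_{i_l})$ and
$\cS_I=\{s_I\mid s\in\cS\}$. A set of indices is read as a list in increasing
order. The symbol $+$ is addition modulo~$2$.

\subsection{Closures and clones}

An operation $f:\{0,1\}^r\to\{0,1\}$ acts on vectors coordinatewise. The
\emph{closure} $\Cl_\cF(\cS)$ is the least set of vectors which contains $\cS$ and
is closed under the operations of $\cF$. A \emph{clone} is a set of operations
which contains the projections and is closed under composition, and $\clone{\cF}$
is the least clone containing $\cF$.

Throughout, $\cS=\{s^1,\dots,s^m\}\subseteq\{0,1\}^n$ with $m,n\geq1$, and
constants are viewed as unary operations. Nothing is lost: a nullary operation
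just adds a constant vector to $\cS$, and the cases $m=0$ and $n=0$ are then
trivial. A set closed under $\cF$ is closed under $\clone{\cF}$, and
\begin{equation}\label{eq:terms}
 \Cl_\cF(\cS)=\{g(s^1,\dots,s^m)\mid g\in\clone{\cF}\text{ of arity }m\}.
\end{equation}
Since operations act coordinatewise, it follows that for each list $I$
\begin{equation}\label{eq:proj}
 \Cl_\cF(\cS)_I=\Cl_\cF(\cS_I).
\end{equation}
We let $\cS^*=\{u(s)\mid s\in\cS,\ u\in\clone{\cF}\text{ unary}\}$. This set has at
most $4m$ elements, and $\cS\subseteq\cS^*\subseteq\Cl_\cF(\cS)$.

The \emph{dual} of $f$ is $\neg f(\neg x_1,\dots,\neg x_r)$. Passing to duals
amounts to exchanging the names $0$ and $1$, so an algorithm for $\cF$ gives one
for its dual by negating all vectors. Duality exchanges $\wedge$ and $\vee$, and
it fixes the majority operation $\maj(x,y,z)$, whose value is $x$ if $x=y$ and $z$
otherwise.

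Each operation is represented by a unique multilinear polynomial over
$\mathbb{F}_2$, and it is \emph{affine} if this polynomial has degree at most one.
We call an operation a \emph{conjunction} if it is constant or equal to
$\bigwedge_{j\in J}x_j$ for some nonempty $J$. The affine operations form a clone,
and so do the conjunctions.

\subsection{Complexity}

The set $\cF$ is fixed. The problem $\Mem_\cF$ asks, given $\cS$ and $v$, whether
$v\in\Cl_\cF(\cS)$. The problem $\EnumClo_\cF$ asks, given $\cS$, for a list of
$\Cl_\cF(\cS)$ without repetition. It is in $\DelayP$ if the time spent before the
first output, between two outputs, and after the last one can be bounded by a
polynomial in the size of the input.

\begin{proposition}[\cite{MS19}]\label{prop:backtrack}
If $\Mem_\cF\in\PTIME$, then $\EnumClo_\cF$ can be solved with polynomial delay
and polynomial space.
\end{proposition}

\begin{proof}
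The prefixes of the vectors of $\Cl_\cF(\cS)$ form a binary tree, whose leaves are
these vectors and all have depth $n$. By~\eqref{eq:proj}, a word of length $l$ is
a node if and only if it belongs to $\Cl_\cF(\cS_{[l]})$, so two membership tests
find the children of a node. A depth-first traversal stores a single branch and
makes $O(n)$ tests before it reaches the next leaf or stops.
\end{proof}

\section{The Boolean Domain}\label{sec:boolean}

\begin{theorem}[Mary and Strozecki~\cite{MS16,MS19}]\label{th:main}
For each fixed finite set $\cF$ of boolean operations, $\Mem_\cF\in\PTIME$ and
$\EnumClo_\cF\in\DelayP$.
\end{theorem}

The following lemma takes the place of Post's lattice in dividing the proof into
cases.

\begin{lemma}\label{lem:three}
If a clone $\cC$ contains a non-affine operation, then it contains $\wedge$,
$\vee$ or $\maj$.
\end{lemma}

\begin{proof}
\emph{Step 1: a non-affine binary operation $g$ generates $\wedge$ or $\vee$.}
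The coefficient of $xy$ in $g$ is the sum of the four values of $g$. So $g$ is
non-affine exactly when it takes some value only once, and by duality we may
assume that this value is $1$. Up to the order of its arguments, $g$ is then
$x\wedge y$, $x\wedge\neg y$ or $\neg x\wedge\neg y$. Accordingly, $x\wedge y$ is
$g(x,y)$, $g(x,g(x,y))$ or $g(g(x,x),g(y,y))$.

\smallskip
\emph{Step 2: there is $t\in\cC$ such that $t(x,y,0)$ is $x\wedge y$ or
$x\vee y$.} Take a non-affine $f\in\cC$ and, among its monomials of degree at
least two, choose one of least degree, say $M$. Substitute $x$ for one variable of
$M$, $y$ for the other variables of $M$, and $z$ for the variables outside $M$.
This gives $h(x,y,z)\in\cC$. Setting $z=0$ kills every monomial of $f$ of degree
at least two except $M$, so $g(x,y)=h(x,y,0)$ has the form $xy+ax+by+c$. Step~1
expresses $\wedge$ or $\vee$ in terms of $g$. Writing $h(\cdot,\cdot,z)$ for each
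$g(\cdot,\cdot)$ in this expression gives $t$.

In particular the lemma holds if $\cC$ contains the constant $0$. By duality, it
also holds if $\cC$ contains the constant $1$.

\smallskip
\emph{Step 3: conclusion.} Suppose that $t$ is its own dual. Then $t(x,x,z)=x$,
since this holds for $z=0$. For $x\neq y$ we have
$t(x,y,1)=\neg t(y,x,0)=\neg t(x,y,0)$, so $z\mapsto t(x,y,z)$ is the identity or
the negation. Hence $t(x,y,t(x,y,z))=\maj(x,y,z)$.

Otherwise $t(p)=t(\neg p)$ for some $p\in\{0,1\}^3$. Substituting $x$ at the zeros
of $p$ and $y$ at its ones gives a binary $d\in\cC$ with $d(0,1)=d(1,0)$. If
$d(0,0)=d(1,1)$, then $d(x,x)$ is a constant and Step~2 concludes. If not, $d$
takes some value only once and Step~1 concludes.
\end{proof}

Up to duality, $\cF$ is therefore in one of three situations:
\begin{enumerate}
\item $\wedge\in\clone{\cF}$ and all operations of $\cF$ are conjunctions;
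\item all operations of $\cF$ are affine;
\item $\maj\in\clone{\cF}$, or else $\wedge\in\clone{\cF}$ and some operation of
      $\cF$ is not a conjunction.
\end{enumerate}
The next three subsections show that $\Mem_\cF\in\PTIME$ in each of them. With
Proposition~\ref{prop:backtrack}, this proves Theorem~\ref{th:main}.

\subsection{Conjunction}\label{sec:conj}

\begin{proposition}\label{prop:conj}
If $\wedge\in\clone{\cF}$ and all operations of $\cF$ are conjunctions, then
$\Mem_\cF\in\PTIME$.
\end{proposition}

\begin{proof}
By~\eqref{eq:terms}, a vector of the closure is a constant vector of $\cS^*$ or a
meet of vectors of $\cS$. As $\wedge\in\clone{\cF}$, the closure is exactly the
set of meets of nonempty subsets of $\cS^*$. So it contains $v$ if and only if
$\{s\in\cS^*\mid v\leq s\}$ is nonempty and has meet $v$.
\end{proof}

\subsection{Algebraic operations}\label{sec:affine}

\begin{proposition}\label{prop:affine}
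If all operations of $\cF$ are affine, then $\Mem_\cF\in\PTIME$.
\end{proposition}

\begin{proof}
If each operation of $\cF$ depends on at most one variable, the closure is
$\cS^*$. Otherwise, take one which depends on two variables $x,y$ and substitute
$z$ for all its other variables. We get $h(x,y,z)=x+y+az+c$, and
$h(h(x,y,z),z,z)=x+y+z$. Thus the closure contains all sums of an odd number of
vectors of $\cS^*$, that is, the affine hull of $\cS^*$. Conversely, if
$g=c+\sum_j a_jx_j$ belongs to $\clone{\cF}$, then
\[
 g(s^1,\dots,s^m)=g(s^1,\dots,s^1)+\sum_j a_j\,(s^j+s^1)
\]
lies in this hull. By~\eqref{eq:terms} the closure equals the hull, and Gaussian
elimination decides membership.
\end{proof}

\subsection{All other operations}\label{sec:local}

We first record what can be done once both constants are available.

\begin{lemma}\label{lem:or}
If $f$ is not a conjunction, then $\vee\in\clone{f,\wedge,0,1}$.
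\end{lemma}

\begin{proof}
If $f$ is not monotone, it decreases along some edge of the cube. Fixing the other
variables gives $\neg$, and $x\vee y=\neg(\neg x\wedge\neg y)$. If $f$ is
monotone, then $f^{-1}(1)$ has two distinct minimal elements $p$ and $q$, since
otherwise $f$ would be a conjunction. Substitute $1$, $x$, $y$ or $0$ for the
$j$th variable according as $(p_j,q_j)$ is $(1,1)$, $(1,0)$, $(0,1)$ or $(0,0)$.
The resulting binary operation takes the value $f(p\wedge q)=0$ at $(0,0)$, and
the values $f(p)=f(q)=f(p\vee q)=1$ at the three other points.
\end{proof}

The test depends on one parameter of $\cF$.

\begin{definition}
Let $N_l=\{0,1\}^l\setminus\{\one\}$, and let $K$ be the set of all $l\geq1$ such
that $N_l$ is closed under $\cF$. If $K$ is infinite, we say that $\cF$ is
\emph{bounded} and we set $k=2$. Otherwise we set $k=\max(K\cup\{2\})$.
\end{definition}

For instance, $\{x\wedge(y\vee z)\}$ is bounded, while $\{\wedge,\neg\}$ has
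$K=\emptyset$.

\begin{proposition}\label{prop:local}
Assume that $\maj\in\clone{\cF}$, or that $\wedge\in\clone{\cF}$ and some
operation of $\cF$ is not a conjunction. Then $v\in\Cl_\cF(\cS)$ if and only if
both of the following hold:
\begin{enumerate}
\item[(a)] $v_I\in\Cl_\cF(\cS_I)$ for every $I\subseteq[n]$ with
           $1\leq|I|\leq k$;
\item[(b)] if $\cF$ is bounded, then $v\leq s$ for some $s\in\cS$.
\end{enumerate}
In particular, $\Mem_\cF$ can be solved in time $O(mn^k)$.
\end{proposition}

\begin{proof}
Write $R=\Cl_\cF(\cS)$.

\smallskip
($\Rightarrow$) Let $v\in R$. Condition (a) follows from~\eqref{eq:proj}. Suppose
that (b) fails. Then $K$ is infinite and $v\neq\zero$, so we can list all the
positions of the ones of $v$, with repetitions, in a list $I$ of some length
$l\in K$. As no vector of $\cS$ is above $v$, we have $\cS_I\subseteq N_l$. Hence
$R_I=\Cl_\cF(\cS_I)\subseteq N_l$, which contradicts $v_I=\one$.

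\smallskip
($\Leftarrow$) Take a counterexample with $n$ minimal: $v$ satisfies (a) and (b),
but $v\notin R$. By (a) we have $n>k$, so $n\geq3$. Both conditions remain true
when a coordinate $i$ is deleted from $v$ and $\cS$. By minimality
and~\eqref{eq:proj}, some vector of $R$ agrees with $v$ outside $i$, and it cannot
be $v$ itself. Therefore, for every $i\in[n]$,
\[
 \text{the vector $u^i$ obtained by flipping the $i$th coordinate of $v$ is in $R$.}
\]
If $\maj\in\clone{\cF}$, then $v=\maj(u^1,u^2,u^3)\in R$, a contradiction. So
$\wedge\in\clone{\cF}$ and some $f\in\cF$ is not a conjunction. We now count the
zeros of $v$, and reach a contradiction in each case.
\begin{itemize}
\item \emph{At least two zeros}, say $v_i=v_j=0$ with $i\neq j$. Then
$v=u^i\wedge u^j\in R$.

\item \emph{Exactly one zero}, say $v=(1,\dots,1,0)$. Then $R$ contains
$u^n=\one$ and $u^1\wedge\dots\wedge u^{n-1}=\zero$. So $R$ is closed under $f$,
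$\wedge$ and both constants, and hence under $\vee$ by Lemma~\ref{lem:or}. As
$n\geq3$, we get $v=u^1\vee u^2\in R$.

\item \emph{No zero}, that is, $v=\one$. Any $w\neq\one$ is the meet of the $u^i$
such that $w_i=0$, so $R=N_n$ and $n\in K$. As $n>k$, the set $\cF$ must be
bounded. Now (b) gives $v\in\cS\subseteq R$.
\end{itemize}

This proves the equivalence. Condition (b) is checked in time $O(mn)$. Condition
(a) involves $O(n^k)$ sets $I$. For each of them we compute $\cS_I$ in time
$O(m)$, and then its closure in constant time, since it has at most $2^k$
elements.
\end{proof}

The proof of Theorem~\ref{th:main} is complete.

\section{Remarks on the running time}\label{sec:remarks}

The parameter $k$ is easy to find. Let $r$ be the largest arity in $\cF$. An
operation $f$ such that $f\leq x_j$ for some $j$ preserves every $N_l$. If
$f\in\cF$ has no such $j$, choose for each $j$ a point $p^j$ with $f(p^j)=1$ and
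$p^j_j=0$. For $l\geq r$, form a matrix with $l$ rows which lists all the $p^j$,
with repetitions. Its columns are in $N_l$ and $f$ maps them to $\one$, so
$l\notin K$. (This standard argument can be found in~\cite{Jerabek}.) Hence $\cF$
is bounded exactly when each of its operations lies below one of its variables,
and in all cases $k\leq\max(2,r-1)$.

Under the hypothesis of Proposition~\ref{prop:local}, the tests can be shared
along the backtrack search. Tabulate the sets $\Cl_\cF(\cS_I)$ beforehand, in time
$O(mn^k)$. At depth $l$, only the $O(n^{k-1})$ sets $I\subseteq[l]$ containing $l$
have to be checked, and the list of vectors of $\cS$ lying above the current
prefix is updated in time $O(m)$. After the precomputation, the delay is thus
$O(n^k+mn)$, and $O(n^k)$ if $\cF$ is not bounded. For several particular clones,
\cite{MS19} gives dedicated algorithms with a smaller delay. These refinements are
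not part of Theorem~\ref{th:main}, and we do not reprove them.

\end{document}
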